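# All local correlation functions of the finite open XXZ chain with unconstrained boundary fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the homogeneous open XXZ chain of length $L$, with no constraint relating the two boundary fields. For an explicit basis of all operators on the first $m$ sites, we express the matrix elements between any two eigenstates as $m$-fold residues of one $L\times L$ determinant. This gives the full reduced density matrix. We also prove the three assumptions underlying the boundary one-point formula of Bargheer, Batmunkh and Ryan.

## 1. Introduction

The Hamiltonian is
$$H=\sum_{j=1}^{L-1}\big(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}+\cosh\eta\,\sigma^z_j\sigma^z_{j+1}\big)+\vec h_-\!\cdot\vec\sigma_1+\vec h_+\!\cdot\vec\sigma_L .$$

**Previous results for finite chains.**

- For longitudinal fields, Kitanine et al. [3] computed all local correlation functions.
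- Niccoli [4] treated certain quasi-local operators for restricted non-diagonal boundaries. Niccoli and Terras [5, 6] treated part of a basis of local operators, for boundaries that make the Baxter equation homogeneous. In [7] they obtained a full basis when the boundary term at site 1 is exactly $\sinh\eta\,\sigma_1^z$.
- For unconstrained fields, scalar products are known [8, 9]. The best result we know for local operators is that of Bargheer, Batmunkh and Ryan [1]. They write the diagonal expectation values of the spins on a boundary site as ratios of $L\times L$ determinants.

The result of [1] assumes that the transfer matrix has simple spectrum, that each eigenvalue has a unique Q-function, and that the denominator determinant is non-zero. These assumptions were checked numerically for $L\le4$. The first two are known for chains with generic inhomogeneities [10]. For the existence of Q-functions see also [11], and for simplicity in the homogeneous periodic XXX chain see [12].

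**What is new.**

1. Theorem 1 and its corollary treat all $4^m$ operators on $m$ sites, for every $m\le L$, with unconstrained boundaries. They include off-diagonal matrix elements. In particular they give bulk one-point functions and all multi-point functions.
2. Theorem 2 proves the three assumptions of [1] for every $L$ and generic parameters. It also determines, for all boundary parameters, the spectrum with multiplicities and exactly when our denominator vanishes.

We do not study the limit $L\to\infty$.

The proofs use several existing ideas: Cherednik's Weyl group cocycle [13], Baxter's vertex–face vectors as in [5, 6], spin helices with kinks [15], bases generated by transfer matrices [14], and nested contour integrals for operators acting on product functions [16]. Lemma 1 is a version of the scalar product formula of [8].

## 2. Setting and results

### The model

We use the conventions of [1], with spectral parameter $y=u-\eta/2$. Put $q=e^\eta$ and assume throughout that $\sinh2\eta\,\sinh\zeta_+\sinh\zeta_-\ne0$. Let $R(y)$ be the six-vertex matrix with weights $\sinh(y+\eta),\sinh y,\sinh\eta$. Thus $R(0)=\sinh\eta\,P$, where $P$ is the permutation. The boundary matrices are
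$$K^\pm(y)=\frac1{\sinh\zeta_\pm}\begin{pmatrix}\sinh(\zeta_\pm+y)&\kappa_\pm e^{\omega_\pm}\sinh2y\\ \kappa_\pm e^{-\omega_\pm}\sinh2y&\sinh(\zeta_\pm-y)\end{pmatrix}.$$
In terms of the fields,
$$K^\pm(y)=\cosh y+\frac{\sinh y}{\sinh\eta}\big[h^z_\pm\sigma^z+\cosh y\,(h^x_\pm\sigma^x+h^y_\pm\sigma^y)\big].\tag{1}$$
The transfer matrix is $t(y)=t(y|0)$, where
$$t(y|\xi)=\operatorname{tr}_0\big[K_0^-(y+\eta)R_{01}(y+\xi_1)\cdots R_{0L}(y+\xi_L)K_0^+(y)R_{0L}(y-\xi_L)\cdots R_{01}(y-\xi_1)\big].$$

Put $\lambda_\pm=e^{\mp\zeta_\pm}/(2\sinh\zeta_\pm)$ and $\rho_\pm(y)=1\mp2\lambda_\pm\sinh^2y$. Then
$$e^{\mp y\sigma^z/2}K^\pm(y)e^{\mp y\sigma^z/2}=\rho_\pm(y)+N_\pm\sinh2y,\qquad 
N_\pm=\begin{pmatrix}\lambda_\pm&\frac{\kappa_\pm e^{\omega_\pm}}{\sinh\zeta_\pm}\\ \frac{\kappa_\pm e^{-\omega_\pm}}{\sinh\zeta_\pm}&-\lambda_\pm\end{pmatrix}.$$
Choose an eigenvalue $\nu_\pm$ of $N_\pm$ and set
$$k_\pm(y)=\rho_\pm(y)+\nu_\pm\sinh2y,\qquad a(y)=\frac{\sinh(2y+2\eta)}{\sinh(2y+\eta)}k_-(y)k_+(y)\sinh^{2L}(y+\eta),$$
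$$s(y)=\sinh y\sinh(y+\eta),\qquad p(y)=\sinh2y\sinh(2y+2\eta)=4s(s+\cosh\eta).$$
The function $a$ is the coefficient $\mathsf A$ of [1] when $\nu_\pm=\kappa_\pm\cosh(\varphi_\pm\mp\psi_\pm)/\sinh\zeta_\pm$ in their notation.

Besides the Yang–Baxter, reflection and unitarity relations, we use these standard facts ([2]; see [1, §2.2]). For fixed $\xi$ the $t(y|\xi)$ commute. The Hamiltonian is an affine function of $t'(0)$. Finally,
$$t(y)=\mathcal C(y)+p(y)\sum_{\beta=1}^L\hat H_\beta\,s(y)^{\beta-1}.\tag{2}$$
Here $\mathcal C$ is a scalar polynomial in $s$ that agrees with $a$ at $y=0$ and $y=i\pi/2$. It equals $\chi\,p\,s^L$ up to terms of degree at most $L+1$, where
$$\chi=\frac{2\kappa_-\kappa_+\cosh(\omega_--\omega_+)}{\sinh\zeta_-\sinh\zeta_+}.$$

A joint eigenvalue $\tau_A(y)$ of $t(y)$ is *simple* if its generalised eigenspace is a line. For eigenvalues $\tau_A,\tau_B$ define
$$\phi_A(y)=\frac{2a(y)}{a(y)+\tau_A(y)},\qquad g_{AB}(y)=k_-(y)k_+(y)\phi_A(-y)\phi_B(-y),$$
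$$M^{AB}_{\alpha\beta}=\operatorname*{Res}_{y=0}\frac{g_{AB}(y)\,s(y)^{\beta-1}}{\sinh^{2\alpha}y}\qquad(1\le\alpha,\beta\le L).$$
Note that $\phi_A(0)=1$. Let $M^{AB}(u_1,\dots,u_m)$ be $M^{AB}$ with row $L-m+i$ replaced by $\big(s(u_i)^{\beta-1}\big)_\beta$, for $i=1,\dots,m$.

### A basis of local operators

Write $\langle x|=(1,x)$ and $|x\rangle=(-x,1)^T$, so that $\langle x|x'\rangle=x-x'$. On any number of sites define
$$\langle\Omega_x|=\langle x|\otimes\langle xq^{-1}|\otimes\langle xq^{-2}|\otimes\cdots,\qquad|\bar\Omega_x\rangle=|x\rangle\otimes|xq\rangle\otimes|xq^2\rangle\otimes\cdots.$$

Suppose $\kappa_-\neq0$. Then there are non-zero numbers $\gamma,\gamma'$ with $\langle\gamma|N_-=\nu_-\langle\gamma|$ and $\langle\gamma'|N_-=-\nu_-\langle\gamma'|$. For the other boundary write
$$\langle x|N_+=c_0(x)\langle x|+c(x)\,(0,1),\tag{3}$$
$$c_0(x)=\lambda_++\frac{x\kappa_+e^{-\omega_+}}{\sinh\zeta_+},\qquad c(x)=\frac{\kappa_+e^{\omega_+}-xe^{-\zeta_+}-x^2\kappa_+e^{-\omega_+}}{\sinh\zeta_+}.$$
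Put $\delta_i=\gamma q^{2i-1-L}$ and $C=\prod_{i=1}^Lc(\delta_i)$. Changing $\omega_-$ rescales $\gamma$, and $c\not\equiv0$, so $C\ne0$ generically.

For $\epsilon\in\{\pm1\}^m$, let $|\epsilon|$ be the number of plus signs, and set
$$x_j(\epsilon)=\gamma q^{\epsilon_1+\dots+\epsilon_{j-1}},\qquad x'_j(\epsilon)=\gamma'q^{-\epsilon_1-\dots-\epsilon_{j-1}}.$$
Define product states $\langle\epsilon|$ and $|\epsilon\rangle$ on the first $m$ sites. Their $j$-th factors are $\langle x_j|$ and $|x_j'\rangle$ if $\epsilon_j=-1$, and $\langle x'_j|$ and $|x_j\rangle$ if $\epsilon_j=+1$.

If $\epsilon\neq\epsilon'$, the first site where they differ gives $\langle\epsilon|\epsilon'\rangle=0$. Also $\langle\epsilon|\epsilon\rangle=\prod_j\epsilon_j(x'_j-x_j)$. So the operators $|\epsilon'\rangle\langle\epsilon|$ form a basis of all operators on $m$ sites whenever
$$\gamma'/\gamma\ne q^{2l}\quad\text{for all integers } l \text{ with }|l|<m.\tag{4}$$

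### The formula

Let
$$b_\theta(v)=\frac{\theta e^{2v}-1}{e^{2v}-1}.$$
For $f$ holomorphic and non-zero near $0$, define the functionals
$$\mathcal J^\pm_{\delta,f}[G]=c(\delta)\,G(-\infty)+2\delta\oint\frac{dv}{2\pi i}\,V^\pm(v)\,G(v),$$
$$V^\pm(v)=\frac{k_+(\pm v)f(-v)/f(v)-\rho_+(v)}{\sinh2v}-c_0(\delta).$$
The contour is a small circle about $0$, and $G(-\infty)$ is the limit as $\operatorname{Re}v\to-\infty$. The weights $V^\pm$ are holomorphic at $0$.

Fix $\epsilon,\epsilon'$ with $|\epsilon|\le|\epsilon'|=r$. Take $m$ variables
$$(u_1,\dots,u_m)=(v_1,\dots,v_r,-\bar v_1,\dots,-\bar v_{m-r}),$$
and put
$$f_i(y)=\phi_B(y)\prod_{l\le i}b_{q^2}(v_l-y),\qquad\bar f_i(y)=k_-(y)\phi_A(-y)\prod_{l\le i}b_{q^{-2}}(\bar v_l-y).$$
Let $J_i=\mathcal J^+_{\delta_i,f_{i-1}}$ act on $v_i$, and let $\bar J_i=\mathcal J^-_{\delta_{L+1-i},\bar f_{i-1}}$ act on $\bar v_i$. The circles are nested: $|v_1|>|v_2|>\cdots$ and $|\bar v_1|>|\bar v_2|>\cdots$.

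The operator enters through the following factors.

- If the $i$-th plus sign of $\epsilon$ is at site $j$, let $P_i=b_{x'_j(\epsilon)/x_j(\epsilon)}\,b_{q^2}^{\,m-j}$. For $|\epsilon|<i\le r$, let $P_i=1$.
- If the $i$-th minus sign of $\epsilon'$ is at site $j$, let $\bar P_i=b_{x'_j(\epsilon')/x_j(\epsilon')}\,b_{q^{-2}}^{\,m-j}$.

Finally set
$$I^{AB}_{\epsilon\epsilon'}=q^{(2r-m)(L-m)}\,J_1\cdots J_r\,\bar J_1\cdots\bar J_{m-r}\!\left[\frac{\prod_iP_i(v_i)\prod_i\bar P_i(\bar v_i)}{\prod_{i}\sinh^{2(L-m)}u_i}\;\frac{\det M^{AB}(u_1,\dots,u_m)}{\prod_{i<j}\big(s(u_j)-s(u_i)\big)}\right].\tag{5}$$
The last quotient is a polynomial in the $s(u_i)$. All the integrals are iterated residues at $0$.

**Theorem 1.** *Suppose $\kappa_-\ne0$ and $C\ne0$. Each eigenvalue $\tau_A$ has exactly one right eigenvector $\Psi_A$ and one left eigenvector $\Phi_A$ up to scale, and these can be normalised by $\langle\Omega_\gamma|\Psi_A=\Phi_A|\bar\Omega_\gamma\rangle=1$. For all $A,B$, all $1\le m\le L$ and all $|\epsilon|\le|\epsilon'|$,*
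$$C\,\Phi_A\Psi_B=\det M^{AB},\qquad C\,\Phi_A\big(|\epsilon'\rangle\langle\epsilon|\big)\Psi_B=I^{AB}_{\epsilon\epsilon'}.\tag{6}$$

The same theorem covers $|\epsilon|>|\epsilon'|$. The substitution
$$(\nu_-,\epsilon,\epsilon')\mapsto(-\nu_-,-\epsilon,-\epsilon')\tag{7}$$
exchanges $\gamma$ and $\gamma'$. It leaves the chain and the operator $|\epsilon'\rangle\langle\epsilon|$ unchanged, and it reverses the inequality.

**Corollary (reduced density matrix).** *Suppose $\kappa_-\neq0$ and (4) holds. Let the right boundary be arbitrary, and let $\tau_A$ be simple. Then $\det M^{AA}\ne0$, and every operator $X$ on the first $m$ sites satisfies*
$$\frac{\Phi_AX\Psi_A}{\Phi_A\Psi_A}=\sum_{\epsilon,\epsilon'}\frac{\langle\epsilon'|X|\epsilon\rangle}{\langle\epsilon|\epsilon\rangle\langle\epsilon'|\epsilon'\rangle}\;\frac{I^{AA}_{\epsilon\epsilon'}}{\det M^{AA}},$$
*where for $|\epsilon|>|\epsilon'|$ the last ratio is evaluated after the substitution (7).*

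**Remarks.**

1. For $m=1$ the functional in (5) acts on the last row only. Each boundary form factor in this basis, diagonal or not, is therefore a single $L\times L$ determinant.
2. The substitution (7) changes $C$ and the normalisation of the eigenvectors, which matters when $A\neq B$. The conversion factors $\langle\Omega_{\gamma'}|\Psi_B$ and $\Phi_A|\bar\Omega_{\gamma'}\rangle$ are the cases $m=L$, $\epsilon=\epsilon'=\pm(1,\dots,1)$ of (6). Their product can also be read off from any non-zero element with $|\epsilon|=|\epsilon'|$, since both versions of (6) apply to it.
3. Expectation values in a simple state are continuous in the parameters. The left boundaries excluded in the corollary are therefore obtained as limits.

### The spectrum

For a polynomial $Q$ in $s$, put
$$\mathcal OQ(y)=a(y)Q(y-\eta)+a(-y-\eta)Q(y+\eta)-\tau(y)Q(y).$$
Define
$$\mathfrak f_d=\chi-(\nu_+-\lambda_+)(\nu_-+\lambda_-)q^{L-1-2d}-(\nu_++\lambda_+)(\nu_--\lambda_-)q^{2d+1-L}.$$
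The inhomogeneous Baxter equation of [1] is $\mathcal OQ=-\mathfrak f_L\,p\,s^{2L}$, with $Q$ monic of degree $L$.

**Theorem 2.**

*(a) If $\eta$ is real or imaginary, the fields $\vec h_\pm$ are real, $\kappa_-\neq0$ and $C\ne0$, then all eigenvalues are simple.*

*(b) For all boundary parameters, the eigenvalues are exactly the functions $\tau=\mathcal C+p\sum_\beta H_\beta s^{\beta-1}$ that satisfy*
$$\tau(y)\tau(-y)=a(y)a(-y)+O(y^{2L+2}).\tag{8}$$
*Their algebraic multiplicities equal their multiplicities as solutions of (8). An eigenvalue $\tau_A$ is simple if and only if $\det M^{AA}\neq0$.*

*(c) If $\mathfrak f_0\cdots\mathfrak f_{L-1}\ne0$, each eigenvalue $\tau_A$ has exactly one Q-function. The denominator determinant of [1] is $Q(0)^{2L}\det M^{AA}$ times a non-zero constant.*

*(d) Outside a proper analytic subset of the parameters (including $\eta$), every eigenvalue is simple, has a unique Q-function, and has $Q(0)\neq0$. Hence all three assumptions of [1] hold.*

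## 3. Covariant functions

In this section the chain has $n$ sites, and all functions are meromorphic germs at $\xi=0\in\mathbb C^n$.

Let $W$ be the group of signed permutations of $\xi$. It is generated by the transpositions $\pi_j=(j,j+1)$ for $j<n$, and by the sign change $\pi_n$ of $\xi_n$. Put $\Gamma(\xi)=\exp(\sum_j\xi_j\sigma_j^z/2)$. With $z=\xi_j-\xi_{j+1}$, define
$$S_j(\xi)=\Gamma(\pi_j\xi)\frac{(PR)_{j,j+1}(z)}{\sinh(z+\eta)}\Gamma(\xi)^{-1}=1+\frac{\sinh z}{\sinh(z+\eta)}\,e_j\qquad(j<n),$$
$$S_n(\xi)=\Gamma(\pi_n\xi)\frac{K_n^+(\xi_n)}{k_+(\xi_n)}\Gamma(\xi)^{-1}=\frac{\rho_+(\xi_n)+(N_+)_n\sinh2\xi_n}{k_+(\xi_n)}.$$
Here $e_j$ acts on sites $j,j+1$. It kills parallel spins and equals $\begin{pmatrix}-q&1\\1&-q^{-1}\end{pmatrix}$ on $(\uparrow\downarrow,\downarrow\uparrow)$.

The unitarity, Yang–Baxter and reflection equations are the Coxeter relations of $W$ for these matrices. So the $S_j$ extend to matrices $S_w$ with $S_{ww'}(\xi)=S_w(w'\xi)S_{w'}(\xi)$.

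Call a vector $\Psi(\xi)$ or a covector $\Phi(\xi)$ *covariant* if, for all $w\in W$,
$$\Psi(w\xi)=S_w(\xi)\Psi(\xi),\qquad\Phi(w\xi)=\Phi(\xi)S_w(\xi)^{-1}.$$
For $x\ne0$, their *$x$-wave functions* are $\psi=\langle\Omega_x|\Psi$ and $\bar\psi=\Phi|\bar\Omega_x\rangle$. Every $e_j$ kills $\langle\Omega_x|$ and $|\bar\Omega_x\rangle$. So these two states are fixed by $S_w$ for every permutation $w$, and wave functions are symmetric.

We also need the covectors
$$d_j=\langle x|\otimes\cdots\otimes\langle xq^{2-j}|\otimes(0,1)\otimes\langle\Omega_{xq^{2-j}}|,$$
with $(0,1)$ at site $j$. The identity $(0,1,0,x)\,e=(0,0,1,xq)-q\,(0,1,0,x)$ gives the first of the relations
$$d_{j+1}e_j=d_j-q\,d_{j+1},\qquad d_ie_j=0\quad(i>j+1).\tag{9}$$
The second holds because $d_i$ agrees with $\langle\Omega_x|$ before site $i$.

### Scalar products

For a holomorphic germ $g$, define
$$D_n[g|\xi]=\sum_{h\in\{\pm1\}^n}\prod_i\frac{g(h_i\xi_i)}{\sinh2h_i\xi_i}\prod_{i<j}\frac{\sinh(h_i\xi_i+h_j\xi_j+\eta)}{\sinh(h_i\xi_i+h_j\xi_j)}.\tag{10}$$
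We have
$$\frac{\sinh(v+y+\eta)}{\sinh(v+y)}=\frac{s(v)-s(y)}{\sinh^2v-\sinh^2y}.\tag{11}$$
By the Vandermonde formula,
$$D_n[g|\xi]=\frac{\det E_\beta(\xi_i)}{\prod_{i<j}(\sinh^2\xi_j-\sinh^2\xi_i)},\qquad E_\beta(y)=\frac{(gs^{\beta-1})(y)-(gs^{\beta-1})(-y)}{\sinh2y}.$$
Each $E_\beta$ is a power series in $\sinh^2y$. So $D_n[g|\xi]$ is holomorphic at $\xi=0$, and its value there is the determinant of the first $n$ coefficients of these series:
$$D_n[g]:=D_n[g|0]=\det_{\alpha,\beta\le n}\operatorname*{Res}_{y=0}\frac{g(y)s(y)^{\beta-1}}{\sinh^{2\alpha}y}.$$
We set $D_0=1$. From (10),
$$D_n[eg]=e(0)^nD_n[g]\quad\text{for every even germ }e.\tag{12}$$

**Lemma 1.** *Suppose $C_n(x):=\prod_{i=1}^nc(xq^{2i-1-n})\neq0$. For generic $\xi$, the covectors $\langle\Omega_x|S_h(\xi)$, $h\in\{\pm1\}^n$, form a basis. For covariant $\Phi,\Psi$,*
$$\Phi\Psi=\sum_h\frac{\bar\psi(h\xi)\,\psi(-h\xi)}{Z(h\xi)},\qquad Z(\xi)=C_n(x)\prod_i\frac{\sinh2\xi_i}{k_+(\xi_i)}\prod_{i<j}\frac{\sinh(\xi_i+\xi_j)}{\sinh(\xi_i+\xi_j+\eta)}.$$
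*For $\psi=\prod f(\xi_i)$ and $\bar\psi=\prod\bar f(\xi_i)$, the sum equals $D_n[k_+(y)\bar f(y)f(-y)\,|\,\xi]/C_n(x)$.*

*Proof.* Consider $\langle\Omega_x|S_h|\bar\Omega_x\rangle$. If some $h_i=1$, conjugating by a permutation lets us assume $i=1$. Then $S_h$ does not act on site 1, and the pairing vanishes because $\langle x|x\rangle=0$.

Up to a permutation on the left, $h=(-1,\dots,-1)$ equals $\pi_n\pi_{n-1}\cdots\pi_1h'$, where $h'=(1,-1,\dots,-1)$. In the corresponding product, $S_n$ has argument $\xi_1$ and $S_j$ has $z=\xi_1+\xi_{j+1}$. By (3) and (9), $\langle\Omega_x|S_n\cdots S_1$ is a combination of $\langle\Omega_x|,d_1,\dots,d_n$, in which $d_1$ has coefficient
$$c(xq^{1-n})\,\frac{\sinh2\xi_1}{k_+(\xi_1)}\prod_{j>1}\frac{\sinh(\xi_1+\xi_j)}{\sinh(\xi_1+\xi_j+\eta)}.$$
Only $d_1=(0,1)\otimes\langle\Omega_{xq}|$ survives pairing with $|x\rangle$ at site 1. What remains is the same pairing on $n-1$ sites, with $xq$ in place of $x$. By induction the full pairing is $Z(\xi)$.

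By the cocycle identity, $\langle\Omega_x|S_{\tilde h}S_h^{-1}|\bar\Omega_x\rangle$ therefore equals $Z(h\xi)$ if $\tilde h=-h$, and $0$ otherwise. This gives two dual bases. Insert the resulting resolution of the identity between $\Phi$ and $\Psi$. ∎

### Removing one site

**Lemma 2.** *Let $\delta=xq^{1-n}$ and $\theta\in\mathbb C$. There is an operator $\mathcal K_\theta$, a finite sum of substitutions $\xi\mapsto w\xi$ with meromorphic coefficients, such that every covariant $\Psi$ satisfies*
$$c(\delta)\,\big(\langle\theta x|\otimes\langle\Omega_{xq}|\big)\Psi=\mathcal K_\theta\psi .$$
*The operator preserves holomorphy at $0$, jointly with any parameters. On product functions,*
$$\mathcal K_\theta\prod_if(\xi_i)=\mathcal J^+_{\delta,f}\Big[f(\xi_1)b_\theta(v-\xi_1)\prod_{i>1}f(\xi_i)b_{q^2}(v-\xi_i)\Big],\tag{13}$$
*where the contour encloses all the $\xi_i$.*

*Proof.* Put $\theta_1=\theta$, and $\theta_j=q^2$ for $j>1$. Changing one tensor factor at a time gives
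$$\langle\theta x|\otimes\langle\Omega_{xq}|=\langle\Omega_x|+\sum_jxq^{1-j}(\theta_j-1)\,d_j.\tag{14}$$
Let $Y_j=c(\delta)\,d_j\Psi$. Covariance under $\pi_n$ and (3) give
$$Y_n=\frac{k_+(\xi_n)\psi(\pi_n\xi)-\rho_+(\xi_n)\psi(\xi)}{\sinh2\xi_n}-c_0(\delta)\psi(\xi).$$
Covariance under $\pi_j$ and (9) give, with $z=\xi_j-\xi_{j+1}$,
$$Y_j=\frac{\sinh(z+\eta)\,Y_{j+1}(\pi_j\xi)-e^{-z}\sinh\eta\;Y_{j+1}(\xi)}{\sinh z}.$$
These relations and (14) define $\mathcal K_\theta$. Near $0$ each numerator vanishes where its denominator does, so holomorphy is preserved.

For $\psi=\prod f(\xi_i)$ we claim that
$$Y_j=\psi\oint\frac{dv}{2\pi i}\,V^+(v)\,\frac{e^{v-\xi_j}}{\sinh(v-\xi_j)}\prod_{i>j}\frac{\sinh(v-\xi_i+\eta)}{\sinh(v-\xi_i)}.$$
For $j=n$ this is Cauchy's formula. The step from $j+1$ to $j$ reduces, with $\alpha=v-\xi_j$ and $\beta=v-\xi_{j+1}$, to the identity
$$\sinh(\beta-\alpha)\sinh(\beta+\eta)=\sinh(\beta-\alpha+\eta)\sinh\beta-\sinh\eta\sinh\alpha .$$

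Now substitute into (14), using
$$b_\theta(v)-1=\frac{(\theta-1)e^v}{2\sinh v},\qquad b_{q^2}(v)=q\,\frac{\sinh(v+\eta)}{\sinh v}.$$
The sum under the integral telescopes:
$$2\delta\sum_j\big(b_{\theta_j}(v-\xi_j)-1\big)\prod_{i>j}b_{\theta_i}(v-\xi_i)=2\delta\Big(\prod_jb_{\theta_j}(v-\xi_j)-1\Big).$$
Since $\oint V^+dv=0$ and $b_\theta(-\infty)=1$, this proves (13). ∎

Contracting a covariant $\Psi$ with a fixed covector at site 1 gives a covariant function on the remaining sites, with $\xi_1$ as a parameter. If $c(\delta)\ne0$, we thus have three operations.

- **Minus step.** Contract site 1 with $\langle x|$. The $xq^{-1}$-wave function of the result is $\psi$.
- **Plus step.** Contract site 1 with $\langle\theta x|$. The $xq$-wave function of the result is $\mathcal K_\theta\psi/c(\delta)$.
- **Shift.** Remove no site. The $xq^2$-wave function of $\Psi$ itself is $\mathcal K_{q^2}\psi/c(\delta)$.

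A minus step leaves $\delta$ unchanged. The other two multiply it by $q^2$. The shift is what lets us treat operators with $|\epsilon|\ne|\epsilon'|$.

**Lemma 3.** *Suppose $C_n(x)\ne0$. Every symmetric holomorphic germ $\psi$ is the $x$-wave function of a unique covariant $\Psi$. This $\Psi$ is holomorphic at $0$, jointly with any parameters in $\psi$.*

*Proof.* By Lemma 1 and the symmetry of $\psi$, the equations $\langle\Omega_x|S_w(\xi)\Psi(\xi)=\psi(w\xi)$, for $w\in W$, have a unique meromorphic solution. It is covariant by the cocycle identity.

Now remove all the sites, each by a minus step or by a plus step with $\theta=0$. The two covectors available at each step are independent, so the resulting $2^n$ product covectors form a basis. The only constants we divide by are factors of $C_n(x)$. By Lemma 2, all these components of $\Psi$ are holomorphic. ∎

**Covectors.** Let $\mathsf J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}^{\otimes n}$ and $\Phi^\vee=\mathsf J^T\Phi^T$. Then
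$$\Phi\,\big(|x_1\rangle\otimes\cdots\otimes|x_n\rangle\big)=\big(\langle x_1|\otimes\cdots\otimes\langle x_n|\big)\,\Phi^\vee.$$
The map $X\mapsto\mathsf J^TX^T\mathsf J$ sends $N_+$ to $-N_+$ and $e_j(q)$ to $e_j(q^{-1})$. It therefore sends each $S_j^{-1}$, $j\le n$, to $S_j$ with $(\eta,\nu_+)$ replaced by $(-\eta,-\nu_+)$. So Lemmas 2 and 3 and the three operations also hold for covectors, with $q^{-1}$ in place of $q$ and $\mathcal J^-$ in place of $\mathcal J^+$.

## 4. Eigenvectors of the homogeneous chain

Now take $n=L$. Let $a(y|\xi)$ be $a(y)$ with $\sinh^{2L}(y+\eta)$ replaced by $\prod_j\sinh(y+\xi_j+\eta)\sinh(y-\xi_j+\eta)$. Set
$$T(y|\xi)=\Gamma(\xi)\,t(y|\xi)\,\Gamma(\xi)^{-1}/a(y|\xi).$$
Unitarity gives $T(0|\xi)=1$. The Yang–Baxter and reflection equations give
$$S_w(\xi)\,T(y|\xi)=T(y|w\xi)\,S_w(\xi).\tag{15}$$

An entrywise computation shows that
$$\operatorname{tr}_0\big[K_0^-(y+\eta)(PR)_{01}(2y)\big]=\sinh(2y+2\eta)K_1^-(y).$$
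Let $U_1(y)=R_{12}(y+\xi_2)\cdots K_1^+(y)\cdots R_{12}(y-\xi_2)$ be the double-row product over sites $2,\dots,L$. Since $R(0)=\sinh\eta\,P$,
$$\frac{t(y|\xi)}{\sinh\eta\,\sinh(2y+2\eta)}=\begin{cases}K_1^-(y)U_1(y),&y=\xi_1,\\ U_1(y)K_1^-(y),&y=-\xi_1.\end{cases}$$
Up to normalisation and the factors $\Gamma$, the matrix $U_1(\xi_1)$ is $S_\iota(\xi)$, where $\iota=\pi_1\cdots\pi_L\cdots\pi_1$ changes the sign of $\xi_1$. Hence
$$T(\xi_1|\xi)=\frac{\rho_-(\xi_1)+(N_-)_1\sinh2\xi_1}{k_-(\xi_1)}\,S_\iota(\xi),\qquad T(-\xi_j|\xi)=T(\xi_j|\xi)^{-1}.\tag{16}$$
The second identity follows from unitarity for $j=1$, and then from (15) for all $j$.

The even function $T(y|\xi)T(-y|\xi)-1$ thus vanishes at $y=0$ and at all $\pm\xi_j$. Letting $\xi\to0$ recovers the known fact [11] that every eigenvalue satisfies (8), for all boundary parameters. For any solution $\tau$ of (8), the function $\phi=2a/(a+\tau)$ then satisfies
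$$a(y)\phi(-y)=\tau(y)\phi(y)+O(y^{2L+2}).\tag{17}$$

**Proposition 4.** *Suppose $\kappa_-\neq0$ and $C\ne0$. Let $\Psi(\xi)$ and $\Phi(\xi)$ be the covariant functions with $\gamma$-wave functions*
$$\prod_j\phi_A(\xi_j)\qquad\text{and}\qquad\prod_jk_-(\xi_j)\phi_A(-\xi_j).$$
*Then $\Psi(0)$ and $\Phi(0)$ span the right and left eigenspaces of $\tau_A$.*

*Proof.* By (16), $\langle\Omega_\gamma|T(\xi_1|\xi)=\langle\Omega_\gamma|S_\iota(\xi)$. Conjugating by permutations with (15) gives the same identity for the sign change of any $\xi_j$. Applying (15) again, one sign at a time, we obtain
$$\langle\Omega_\gamma|S_h(\xi)=\langle\Omega_\gamma|\prod_{j:\,h_j=-1}T(\xi_j|\xi).\tag{18}$$

Put $F(y|\xi)=2(1+T(y|\xi))^{-1}$. It is holomorphic near the origin, and $F(0|0)=1$. By (16),
$$F(-\xi_j|\xi)=T(\xi_j|\xi)F(\xi_j|\xi).$$
Treat $\xi$ as a parameter, and apply Lemma 3 columnwise in new variables $z$. This gives a matrix $X(z|\xi)$, jointly holomorphic and covariant in $z$, with
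$$\langle\Omega_\gamma|X(z|\xi)=\langle\Omega_\gamma|\prod_jF(z_j|\xi).$$
By (18), for every $h$,
$$\langle\Omega_\gamma|S_h(\xi)X(\xi|\xi)=\langle\Omega_\gamma|\prod_jF(h_j\xi_j|\xi)=\langle\Omega_\gamma|S_h(\xi)\prod_jF(\xi_j|\xi).$$
Lemma 1 gives $X(\xi|\xi)=\prod_jF(\xi_j|\xi)$ for generic $\xi$. By continuity, $X(0|0)=1$.

Let $v$ be any right eigenvector for $\tau_A$. Then $X(z|0)v$ is covariant, with wave function $(\langle\Omega_\gamma|v)\prod_j\phi_A(z_j)$. By uniqueness it equals $(\langle\Omega_\gamma|v)\Psi(z)$. Setting $z=0$ gives $v=(\langle\Omega_\gamma|v)\Psi(0)$.

For left eigenvectors, note that $N_-|\gamma\rangle=-\nu_-|\gamma\rangle$, because $N_-$ is traceless. The analogue of (18) is therefore
$$S_h(\xi)^{-1}|\bar\Omega_\gamma\rangle=\prod_{j:\,h_j=-1}\frac{k_-(-\xi_j)}{k_-(\xi_j)}\,T(\xi_j|\xi)^{-1}\,|\bar\Omega_\gamma\rangle .$$
The same argument applies, with $k_-(y)F(-y|\xi)$ in place of $F(y|\xi)$. ∎

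## 5. Proof of Theorem 1

Proposition 4 gives the statement about eigenvectors. Lemma 1 at $\xi=0$ gives
$$C\,\Phi_A\Psi_B=D_L[g_{AB}]=\det M^{AB}.$$
For the matrix element, use the covariant functions $\Psi_B(\xi)$ and $\Phi_A(\xi)$ of Proposition 4. Their wave functions are $\prod f_0(\xi_j)$ and $\prod\bar f_0(\xi_j)$. Take $\xi$ small compared with all contour radii.

**The right state.** Contract the first $m$ sites of $\Psi_B(\xi)$ with $\langle\epsilon|$. At site $j$ the current parameter is $x_j(\epsilon)$. The contraction is a minus step if $\epsilon_j=-1$, and a plus step with $\theta=x'_j/x_j$ if $\epsilon_j=+1$. Then apply $r-|\epsilon|$ shifts. The final parameter is $x=\gamma q^{2r-m}$.

We have used Lemma 2 exactly $r$ times, with $\delta=\delta_1,\dots,\delta_r$ in turn. Before the $i$-th use, the wave function is $J_1\cdots J_{i-1}$ applied to a multiple of $\prod f_{i-1}(\xi_j)$, the product running over the remaining sites. The operator $\mathcal K_\theta$ is a finite sum of substitutions, so it commutes with these functionals. By the nesting, $f_{i-1}$ is holomorphic and non-zero on the disc bounded by the $v_i$-contour. So (13) applies at each stage.

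The final $x$-wave function, at $\xi_1=\dots=\xi_m=0$, is therefore
$$\frac{1}{c(\delta_1)\cdots c(\delta_r)}\;J_1\cdots J_r\Big[\prod_iP_i(v_i)\prod_{j>m}f_r(\xi_j)\Big].$$
This also holds for $m=L$. In that case shifts do nothing, in agreement with $\mathcal J^+_{\delta,f}[1]=c(\delta)$.

**The left state.** Contract $\Phi_A(\xi)$ with $|\epsilon'\rangle$. Since $q$ is now inverted, Lemma 2 is used at the $m-r$ sites where $\epsilon'_j=-1$, with $\delta=\delta_L,\delta_{L-1},\dots$ in turn. The final parameter is again $x=\gamma q^{2r-m}$. The final wave function is
$$\frac{1}{c(\delta_L)\cdots c(\delta_{L-m+r+1})}\;\bar J_1\cdots\bar J_{m-r}\Big[\prod_i\bar P_i(\bar v_i)\prod_{j>m}\bar f_{m-r}(\xi_j)\Big].$$

**Pairing.** The two parameters agree, so Lemma 1 applies on the remaining $n=L-m$ sites. Its constant is $C_n(x)=c(\delta_{r+1})\cdots c(\delta_{r+n})$. The three products of values of $c$ multiply to exactly $C$. Letting $\xi\to0$ gives
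$$C\,\Phi_A\big(|\epsilon'\rangle\langle\epsilon|\big)\Psi_B=J_1\cdots J_r\bar J_1\cdots\bar J_{m-r}\Big[\prod P_i\prod\bar P_i\;D_n\big[k_+(y)\bar f_{m-r}(y)f_r(-y)\big]\Big].$$
By (11),
$$k_+(y)\bar f_{m-r}(y)f_r(-y)=q^{2r-m}g_{AB}(y)\prod_{i=1}^m\frac{s(u_i)-s(y)}{\sinh^2u_i-\sinh^2y}.$$
By (12), the constant and the even denominators contribute $q^{(2r-m)n}\prod_i\sinh^{-2n}u_i$.

It remains to show that
$$\det M^{AB}(u_1,\dots,u_m)=\prod_{i<j}\big(s(u_j)-s(u_i)\big)\;D_n\Big[g_{AB}\prod_i\big(s(u_i)-s\big)\Big].$$
Put $\Pi=\prod_i(s-s(u_i))$. Replace the column basis $1,s,\dots,s^{L-1}$ by
$$1,\dots,s^{m-1},\ \Pi,\ s\Pi,\dots,s^{n-1}\Pi.$$
This change is unitriangular, and it makes the lower right $m\times n$ block zero. The determinant is then $(-1)^{mn}$ times the Vandermonde determinant times $D_n[g_{AB}\Pi]$, as required. ∎

## 6. Proofs of Theorem 2 and the corollary

### Part (a)

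Let $y\in\eta\mathbb R$. By (1), $K^+(y)$ and $K^-(y+\eta)$ are Hermitian, and so is $R(y)/\sinh\eta$. Hence $t(y)/\sinh^{2L}\eta$ is Hermitian. These operators span the commuting family, which is therefore diagonalisable. By Proposition 4 every joint eigenspace is a line.

### Part (b)

**Counting solutions.** Condition (8) consists of $L$ quadratic equations in $H_1,\dots,H_L$, namely the coefficients of $y^2,\dots,y^{2L}$. Their quadratic parts come from $p(y)p(-y)h(y)h(-y)$, where $h=\sum H_\beta s^{\beta-1}$. If $h\neq0$, this product vanishes at $0$ to order at most $2L$. So the system has no solutions at infinity. By Bézout's theorem it has $2^L$ solutions counted with multiplicity, and this multiset depends continuously on the parameters.

By (a), the spectrum is simple at some parameter point. There, some linear combination of the $\hat H_\beta$ has non-zero discriminant. The discriminant is holomorphic and the parameter space is connected, so the spectrum is simple outside a proper analytic subset.

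At such points the $2^L$ eigenvalues exhaust the solutions of (8). The joint spectrum with algebraic multiplicities is also continuous. So the two multisets agree everywhere.

**The Jacobian.** An eigenvalue $\tau_A$ is therefore simple exactly when the Jacobian of (8) is non-zero at it. Write $\phi=\phi_A$ and
$$\mathcal E_\beta(y)=\Big(\frac{p\,\phi^2s^{\beta-1}}{a}\Big)(y)+\Big(\frac{p\,\phi^2s^{\beta-1}}{a}\Big)(-y),\qquad\Delta_A=\det_{\alpha,\beta\le L}\big([y^{2\alpha}]\mathcal E_\beta\big).$$
Each $\mathcal E_\beta$ is even and vanishes at $0$. By (17),
$$\partial_{H_\beta}\big(\tau(y)\tau(-y)\big)=\frac{a(y)a(-y)}{\phi(y)\phi(-y)}\,\mathcal E_\beta(y)+O(y^{2L+2}).$$
So the Jacobian equals $a(0)^{2L}\Delta_A$.

For $g^*(y)=\sinh(2y+2\eta)\phi(y)^2/a(y)$, the functions $E_\beta$ of Section 3 satisfy $\mathcal E_\beta=\sinh^2(2y)E_\beta$. Hence $\Delta_A=4^LD_L[g^*]$.

To compare $D_L[g^*]$ with $\det M^{AA}$, put
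$$r_\xi(y)=\frac{\sinh(2y+\eta)}{\prod_j\sinh(y+\xi_j+\eta)\sinh(y-\xi_j+\eta)},\qquad\Lambda=\sinh^L\!\eta\prod_{i<j}\prod_{\pm,\pm}\sinh(\eta\pm\xi_i\pm\xi_j).$$
For $z=h\xi$ we have
$$\prod_ir_\xi(z_i)\prod_{i<j}\sinh(\eta+z_i+z_j)=\Lambda^{-1}\prod_{i<j}\sinh(\eta-z_i-z_j).$$
Replacing $h$ by $-h$ in (10) gives
$$D_L[r_\xi(y)g(-y)\,|\,\xi]=(-1)^{L(L+1)/2}\Lambda^{-1}D_L[g|\xi].$$
Finally, $r_0(y)g_{AA}(-y)$ equals $g^*(y)$ times the even function $\prod_\pm k_\pm(y)k_\pm(-y)$, whose value at $0$ is $1$. By (12), $\Delta_A$ is a non-zero constant times $\det M^{AA}$. This proves (b).

### Proof of the corollary

If $C\ne0$ for both signs of $\nu_-$, expand $X$ in the basis $|\epsilon'\rangle\langle\epsilon|$ and apply (6). The factor $C$ cancels in each ratio.

In general, approach the given point by such points, varying only $\omega_-$. A simple eigenvalue and its spectral projector vary continuously, and so does (5). By part (b), $\det M^{AA}\ne0$ for both signs of $\nu_-$. The formula therefore passes to the limit. ∎

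### Part (c)

Let $Q$ be monic of degree $d\le L$ in $s$. The function $\mathcal OQ$ is $i\pi$-periodic and invariant under $y\mapsto-y-\eta$. Its only possible poles are simple and lie at fixed points of this involution, so they are absent. Thus $\mathcal OQ$ is a polynomial in $s$.

It vanishes at $y=i\pi/2$, where $s=-\cosh\eta$. Letting $y\to+\infty$ shows that
$$\mathcal OQ=-\mathfrak f_d\,p\,s^{L+d}+(\text{terms of degree}\le L+d+1).$$

We have $Q(y-\eta)=Q(-y)$ and $a(-y-\eta)=O(y^{2L+1})$. By (17), $\mathcal OQ$ is therefore divisible by $p\,s^{2L}$ if and only if
$$[y^{2\alpha-1}]\,(Q/\phi)=0\qquad(\alpha=1,\dots,L).\tag{19}$$
These are $L$ linear conditions on the $(L+1)$-dimensional space of polynomials of degree at most $L$, so a non-zero solution exists. A solution of degree $d<L$ would force $\mathfrak f_d=0$. Hence there is exactly one monic solution. It has degree $L$ and solves the Baxter equation.

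By (19), $Q=e\phi+O(y^{2L+1})$ with $e$ even and $e(0)=Q(0)$. Shift both contours in the bracket of [1] to $y=0$. Their matrix entries become
$$\langle Q^2p\,s^{\beta-1}\rangle_\alpha=\oint\frac{a(y)\,e(y)^2\,\mathcal E_\beta(y)}{(1-e^{2\pi iy/\eta})^{2L+3-2\alpha}}\,dy .$$
This entry is a non-zero multiple of $[y^{2(L+1-\alpha)}](e^2\mathcal E_\beta)$ plus a combination of lower coefficients, with weights independent of $\beta$. By triangularity, the determinant is a non-zero constant times $Q(0)^{2L}\Delta_A$. This proves (c).

### Part (d)

Include $\nu_\pm$ among the parameters. They are constrained by
$$(\nu_\pm\sinh\zeta_\pm-\kappa_\pm)(\nu_\pm\sinh\zeta_\pm+\kappa_\pm)=e^{\mp2\zeta_\pm}/4,$$
so the parameter space is still a connected manifold. Generic simplicity was shown in (b), and no $\mathfrak f_d$ vanishes identically. It remains to show that generically $Q(0)\ne0$ for every eigenvalue.

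Let $\Theta(H_1,\dots,H_L)$ be the determinant of the conditions (19) on the span of $s,\dots,s^L$. It is a polynomial in the $H_\beta$ with holomorphic coefficients, and $\Theta\neq0$ implies $Q(0)\ne0$. Its product over the spectrum is the holomorphic function $\det\Theta(\hat H_1,\dots,\hat H_L)$. It suffices to find one point where this function is non-zero.

Take $\kappa_\pm=0$ and $\nu_\pm=\lambda_\pm$. Then $k_-k_+$ is proportional to $\sinh(y+\zeta_-)\sinh(y+\zeta_+)$. Put $z_j=\sinh(y_j+\eta)/\sinh y_j$. The Bethe equations for $Q=\prod_j(s-s(y_j))$ are
$$z_j^{2L}\prod_\pm\frac{\sinh(\zeta_\pm+y_j)}{\sinh(\zeta_\pm-y_j-\eta)}=\prod_{l\neq j}\frac{s(y_j+\eta)-s(y_l)}{s(y_j-\eta)-s(y_l)}.$$

Consider these equations at $\eta=\zeta_-=2\zeta_+=i\pi/2$. There $s(y\pm\eta)=-s(y)$ and $s=-1/(z+z^{-1})$, and they reduce to $z_j^{2L+1}=1$. For a subset $I\subset\{1,\dots,L\}$, take $z_j=e^{2\pi ij/(2L+1)}$ for $j\in I$.

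Since $2L+1$ is odd, $z_j\ne\pm1,\pm i$. The values $s(y_j)$ are finite, non-zero and distinct, and no two sum to zero. So all $2^L$ solutions are regular and non-degenerate, and they persist for nearby $(\eta,\zeta_\pm)$. Choose a nearby point at which $\sinh2\eta\neq0$ and the numbers
$$\ell_d=\frac{2\cosh(\zeta_++\zeta_-+(L-2d)\eta)}{\sinh\zeta_+\sinh\zeta_-},\qquad0\le d\le L,$$
are distinct.

The resulting polynomials $Q_I$ are distinct and do not vanish at $s=0$ or $s=-\cosh\eta$. Define $\tau_I$ by $\mathcal OQ_I=0$. By the Bethe equations, $\tau_I$ is a polynomial in $s$ of degree at most $L+1$. It agrees with $a$ at $0$ and $i\pi/2$, and
$$\tau_I(y)=a(y)\,Q_I(-y)/Q_I(y)+O(y^{2L+1}).$$
So $\tau_I$ solves (8).

Let $Q\ne0$ have degree $d\le L$ and satisfy (19) for $\tau_I$. Then $\mathcal OQ$ has degree at most $2L+1$ and is divisible by $p\,s^{2L}$, so $\mathcal OQ=0$. Comparing leading terms gives $[s^{L+1}]\tau_I=\ell_d$, and hence $d=|I|$. All non-zero solutions thus have the same degree, so they are multiples of $Q_I$.

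It follows that the $\tau_I$ are distinct, and by (b) they form the whole spectrum. Since $Q_I(0)\ne0$, we have $\Theta\ne0$ at each of them. ∎
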